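# Orbit Tensor Decomposition over Arbitrary Compact Groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** The method of moments reduces heterogeneous orbit recovery to recovering signals $\theta^1,\dots,\theta^K\in\mathbb R^p$ from the tensor $\sum_k\mathbb E_g(g\theta^k)^{\otimes3}$, where $g$ is uniform on a compact group. Moitra and Wein gave a polynomial-time list recovery algorithm for random signals when the group is $\mathrm{SO}(2)$ and $K$ is a small power of $p$. We give one algorithm for all compact groups. It applies to every representation satisfying an explicit density condition, and succeeds once the space of invariant 3-tensors has dimension at least $Kp^{3/2+\gamma}$, for any fixed $\gamma>0$. For band-limited signals on any compact connected Lie group we also remove the list and return exactly $K$ estimates with vanishing error. In particular, polynomially many random structures can be recovered from the third moment of heterogeneous cryo-electron tomography in polynomial time.

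## 1 Introduction

Many learning algorithms end by decomposing a moment tensor $\sum_{i=1}^r a_i^{\otimes3}$ with $a_i\in\mathbb R^p$. Jennrich's algorithm does this when the $a_i$ are linearly independent. For random $a_i$, polynomial-time algorithms reach $r\approx p^{3/2}$ [MSS16, DdL+22], and low-degree lower bounds suggest that this is the limit [Wei23].

When each sample has been moved by an unknown element of a compact group $G$, the third moment is instead proportional to
$$T_0=\sum_{k=1}^K\int_G(g\theta^k)^{\otimes3}\,dg. \tag{1}$$
Recovering the orbits of the $\theta^k$ is called *orbit tensor decomposition*. If $G$ is infinite, the components form a continuum and the algorithms above do not apply.

Moitra and Wein [MW19] pointed out that no general algorithm was known for infinite groups. They treated $G=\mathrm{SO}(2)$ with a tensor network designed for that group. For random signals and $K\le p^c$, with $c$ a small constant, they output a list containing an approximation to each signal. They expected the true threshold to be $K\approx\sqrt p$, and they asked how to select the signals from the list.

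We give a general algorithm. It uses the group only through one $p\times p$ matrix, and the exponent of its running time does not depend on the group. It allows $K\le s\,p^{1/2-\gamma}$, where $s$ is the largest ratio of multiplicity to dimension among the irreducible constituents of the signal space. For the trivial group this is the threshold $p^{3/2-\gamma}$ of ordinary tensor decomposition. For $\mathrm{SO}(2)$ it is $p^{1/2-\gamma}$. For $\mathrm{SO}(3)$ acting on $S$ spherical shells it gives $S^{3/2}p^{-\gamma}$. We also solve the selection problem for band-limited signals on every compact connected Lie group.

Our network is a binary tree of constant depth. The main observation is that we need not bound the spectral norm of any large network. It is enough that the network has bounded Frobenius norm after the true signal is inserted into half of its leaves. This reduces the analysis to estimates involving at most two copies of the input tensor, and those follow for all groups from the Plancherel formula.

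## 2 Orbit recovery problems

### 2.1 Problem statement

Let a compact group $G$ act continuously and orthogonally on $V=\mathbb R^p$. We identify $g\in G$ with its matrix and write $dg$ for Haar probability measure. A sample is $g\theta^k$ plus $\mathcal N(0,\sigma^2I)$ noise, with $g$ and $k\in[K]$ uniform. The goal is to estimate the signals up to permutation and group action.

Let $\lambda$ range over the complex irreducible representations of $G$, with dimensions $d_\lambda$ and characters $\chi_\lambda$. Let $m_\lambda$ and $m^{(2)}_\lambda$ be the multiplicities of $\lambda$ in the complexifications of $V$ and $V\otimes V$. Define
$$s=\max_\lambda\frac{m_\lambda}{d_\lambda},\qquad N=\frac ps,\qquad\kappa(g)=\frac{\operatorname{tr}g}p,\qquad D=N\int\kappa(g)^2\,g\,dg.$$
By Schur orthogonality, $D$ acts on the $\lambda$-isotypic part of $V$ by the scalar $m^{(2)}_\lambda/(spd_\lambda)$. Also
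$$\|D\|\le N\int\kappa^2\,dg=\frac1{sp}\sum_\lambda m_\lambda^2\le1. \tag{2}$$

**Definition 2.1.** The *density* of $V$ is the smallest eigenvalue of $D$, namely $\min_{\lambda:\,m_\lambda>0}m^{(2)}_\lambda/(spd_\lambda)$.

Some condition of this kind is needed: if $m^{(2)}_\lambda=0$, then $T_0$ does not depend on the $\lambda$-part of the signals. If the density is $\delta$, the space of invariant 3-tensors has dimension $\sum_\lambda m_\lambda m_\lambda^{(2)}\in[\delta sp^2,sp^2]$. For example, $S$ copies of the regular representation of any finite group have $s=S$ and density $1$.

### 2.2 Band-limited signals

Fix a compact connected Lie group $G$ of dimension $n\ge1$ with a bi-invariant metric. Let $|\lambda|^2$ be the Laplace eigenvalue of $\lambda$.

**Definition 2.2.** Representations $V=V_L$, with $L\to\infty$, form a *band-limited family* if $m_\lambda=0$ for $|\lambda|>L$ and, for a fixed continuous $w:[0,1]\to(0,1]$,
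$$\sum_{|\lambda|\le L}d_\lambda^2\,\Big|\frac{m_\lambda}{sd_\lambda}-w(|\lambda|/L)\Big|=o(L^n).$$

The basic example is the space of functions $G\to\mathbb R^S$ with frequencies at most $L$, where $s=S$ and $w=1$. The case $G=\mathrm{SO}(2)$, $S=1$ is continuous multi-reference alignment (MRA). Lemma 5.1 shows that every band-limited family has density bounded away from zero.

In *cryo-electron tomography* (cryo-ET), $\mathrm{SO}(3)$ acts on $S$ shells, each carrying the spherical harmonics of degree at most $L$. Here $p=S(L+1)^2$. This becomes a band-limited family after a small fraction of the coordinates is discarded.

### 2.3 Method of moments

For known $\sigma$ and signals of bounded norm, one sample gives an unbiased estimate of $T_0/K$ whose entries have variance $O((1+\sigma)^6)$. Hence $K^2p^{10}(1+\sigma)^6$ samples determine $T_0$ to Frobenius error $p^{-3}$ with probability $1-O(1/p)$. The factor $\sigma^6$ is necessary whenever the first two moments do not identify the signals [BBK+23, APS18].

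### 2.4 Efficient algorithms

For the cyclic group $\mathbb Z/p$, sum-of-squares methods handle about $\sqrt p$ random signals [Wei18], a threshold first observed experimentally in [BBLS18].

For infinite groups, most guarantees concern a single signal. Frequency marching inverts exact moments in cryo-ET [BBK+23, BEKK25], and [BBE+26] gives constructive recovery in cryo-EM under a condition on the shells. Liu and Moitra [LM21] proved stability of frequency marching over $\mathrm{SO}(3)$ for smoothed signals, with quasi-polynomial time and sample complexity. Their heterogeneous extension uses higher moments, and they leave general orbit tensor decomposition open. Their signal model is more general than ours and allows a single shell.

## 3 Results and techniques

### 3.1 Notation

*High probability* means $1-o(1)$ and *overwhelming probability* means $1-p^{-\omega(1)}$. The notation $\tilde O$ hides powers of $\log p$. We write $\|\cdot\|$ for Euclidean and spectral norms, $\|\cdot\|_F$ for the Frobenius norm, and $\|\cdot\|_*$ for the nuclear norm.

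Inserting vectors into a symmetric 3-tensor $T$ gives a matrix $T(x)$, a vector $T(x,y)$ and a scalar $T(x,y,z)$. Let $\|T\|_{\rm inj}$ be the maximum of $T(x,y,z)$ over unit vectors. Let $\|T\|_{\rm flat}$ be the spectral norm of the $p\times p^2$ flattening.

We work in real arithmetic and neglect the inverse-polynomial errors of convex optimization and numerical integration.

### 3.2 Main results

Throughout, $\theta^1,\dots,\theta^K$ are independent $\mathcal N(0,I/p)$ vectors. The input is any tensor within Frobenius distance $p^{-3}$ of $T_0$.

**Theorem 3.1 (list recovery over any compact group).** *Fix $\gamma\in(0,1/2)$ and $\delta,\varepsilon>0$. There is a randomized algorithm, running in time $p^{C(\gamma,\delta,\varepsilon)}$, with the following guarantee. Let any compact group act on $\mathbb R^p$ with density at least $\delta$, and let*
$$K\le s\,p^{1/2-\gamma}.$$
*Given the input tensor and $D$, the algorithm outputs a list that with high probability contains, for every $k\in[K]$, a vector within distance $\varepsilon$ of $\theta^k$.*

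In the next theorem the algorithm may also evaluate the matrices $g$ and the isotypic projections.

**Theorem 3.2 (unique recovery).** *Fix $\gamma\in(0,1/2)$ and a band-limited family over a compact connected Lie group. If $K\le s\,p^{1/2-\gamma}$, a polynomial-time algorithm outputs, with high probability, exactly $K$ vectors $x^1,\dots,x^K$ such that, after reordering,*
$$\min_{g\in G}\|x^k-g\theta^k\|\le p^{-1/4}\qquad\text{for every }k.$$

**Corollary 3.3 (heterogeneous cryo-ET).** *Fix $\gamma\in(0,1/2)$ and $\varepsilon>0$. In cryo-ET with $L\to\infty$ and $K\le S^{3/2}p^{-\gamma}$, a polynomial-time algorithm outputs, with high probability, exactly $K$ vectors, one within $\varepsilon$ of each orbit.*

As in [MW19], the signals are random and the exponents in the running times are large. We do not treat the tomographic projection of cryo-EM, and we do not prove a matching lower bound.

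### 3.3 Summary of techniques

Put $T=NT_0$. This tensor behaves like one with $KN$ components. Each signal $\theta$ is nearly a fixed point of $M(x,y)=D^{-1}T(x,y)$, in the sense that $M(\theta,\theta)\approx\theta$. We unroll the tensor power method into a binary tree and group its legs into three modes: the left leaves, the right leaves and the root.

```
                 root
                  |
                  M
              /       \
            M           M
          /   \       /   \
       left  right left  right
```

Insert $\theta$ into the left leaves. Each bottom node becomes the matrix $M(\theta,\cdot)$, which is a signal of bounded Frobenius norm plus noise of small spectral norm. The product of this spectral norm with $\|T\|_{\rm flat}$ is about $KN/p^{3/2}$, and each level of the tree squares it. After constantly many levels, the whole network has bounded Frobenius norm. We show that this places $\theta$ near a computable convex set of Gaussian width $O(\sqrt{\log p})$, which we can cover in polynomial time.

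Several ingredients have precedents. Tensor networks are used for decomposition in [HSSS16, MW19, DdL+22]. The normalization in Lemma 4.5 is a soft version of the truncation of Schramm and Steurer [SS17], and controlling Gaussian contractions through two flattenings follows [MSS16]. Enumerating nets of related convex sets appears in [BH15]. Proposition 4.8 adapts a Cauchy–Schwarz argument of Ge and Ma [GM15] for independent components.

## 4 Proof of list recovery

### 4.1 Preliminaries

#### 4.1.1 Orbits as frames

Set $r=p^{3/2-\gamma}\ge p$ and $\rho=\sqrt r/p=p^{-1/4-\gamma/2}$. Give $\Omega=[K]\times G$ the measure $\int d\omega=N\sum_k\int dg$. Its total mass is $KN\le r$.

Let $\xi=\sqrt p\,(\theta^1,\dots,\theta^K)$, a standard Gaussian vector. For $\omega=(k,g)$, let $R_\omega$ be the $p\times Kp$ matrix with $g$ in block $k$ and zeros elsewhere. Then $R_\omega R_\omega^\top=I$. Define
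$$a_\omega=\frac{R_\omega\xi}{\sqrt p}=g\theta^k,\qquad T=NT_0=\int a_\omega^{\otimes3}\,d\omega,\qquad\kappa(\omega,\omega')=\mathbb E\langle a_\omega,a_{\omega'}\rangle=\frac{\langle R_\omega,R_{\omega'}\rangle}p.$$
By (2), $\int\kappa(\omega,\omega')^2d\omega\le1$. Let $\mathcal T$ be $N$ times the symmetrized input, so $\|\mathcal T-T\|_F\le p^{-3/2}$. With overwhelming probability, $\|a_\omega\|=1+o(1)$ for all $\omega$.

**Lemma 4.1.** *For every square-integrable vector-valued $\varphi$,*
$$\Big\|\int R_\omega\otimes\varphi(\omega)\,d\omega\Big\|_F^2\le p\int\|\varphi(\omega)\|^2d\omega.$$

*Proof.* It suffices to treat one coordinate of $\varphi$ and one block $k$. By Plancherel, the left side is
$$N^2\sum_\lambda m_\lambda\|\hat\varphi(\lambda)\|_F^2\le N^2s\sum_\lambda d_\lambda\|\hat\varphi(\lambda)\|_F^2=pN\int\varphi^2dg.\qquad\square$$

For a vector-valued function $u$ on a measure space, define
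$$\operatorname{fr}(u)=\Big\|\int uu^\top\Big\|^{1/2}=\sup_{\int\varphi^2\le1}\Big\|\int\varphi u\Big\|.$$
Regarding $R_\omega$ as a vector, Lemma 4.1 gives, on $\Omega$,
$$\operatorname{fr}(1)\le\sqrt r,\qquad\operatorname{fr}(R_\omega^{\otimes j})\le p^{j/2}\quad(j\ge1). \tag{3}$$

**Lemma 4.2.** *If $C$ is a matrix-valued function with $\|C\|\le1$ everywhere, then $\|\int uv^\top\otimes C\|\le\operatorname{fr}(u)\operatorname{fr}(v)$.*

*Proof.* Reshape two test vectors into matrices $X,Y$. The bilinear form becomes $\int\langle Xu,CYv\rangle$. By Cauchy–Schwarz this is at most $\operatorname{fr}(u)\|X\|_F\operatorname{fr}(v)\|Y\|_F$. $\square$

#### 4.1.2 Gaussian chaos

Wick products of centered jointly Gaussian variables are defined by the rule
$$z_0\cdot{:}z_1\cdots z_j{:}\;=\;{:}z_0z_1\cdots z_j{:}\;+\sum_{i=1}^j\mathbb E[z_0z_i]\;{:}\prod_{l\ne0,i}z_l{:}, \tag{4}$$
with the empty product equal to $1$. A *chaos* of degree $j$ is a sum $Y=\sum A_{i_1\dots i_j}\,{:}\xi_{i_1}\cdots\xi_{i_j}{:}$. Its *decoupled version* is $Y'=\sum A_{i_1\dots i_j}\xi^{(1)}_{i_1}\cdots\xi^{(j)}_{i_j}$, with independent copies $\xi^{(l)}$ of $\xi$.

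If the coefficients are matrices, a *flattening* of the chaos is a matrix obtained by adjoining each Gaussian index $i_l$ to the rows or to the columns. We use two standard facts.

**Theorem 4.3.**

*(a) For every norm and every $q\ge1$, $(\mathbb E\|Y\|^q)^{1/q}\le j^{j/2}(\mathbb E\|Y'\|^q)^{1/q}$.*

*(b) Suppose $j$ is fixed, all dimensions are $p^{O(1)}$, and all $2^j$ flattenings have spectral norm at most $\nu$. Then $(\mathbb E\|Y'\|^q)^{1/q}\le O(q^{j/2})\,\nu$ for $q\ge\log p$.*

Part (a) is Jensen's inequality: if $\xi=j^{-1/2}\sum_l\xi^{(l)}$, then $\mathbb E[Y'\mid\xi]=j^{-j/2}Y$. Part (b) is the noncommutative Khintchine inequality applied once for each index [HP93, BLNH25]. Taking $q=\log^2p$ gives $\|Y\|\le\tilde O(\nu)$ with overwhelming probability. One may always take $\nu$ to be the Frobenius norm of the coefficient array.

Our coefficient arrays are integrals of tensor products of matrices of norm at most $1$. In a flattening, a factor whose two indices lie on the same side becomes a *vector* on that side. The remaining factors form the matrix $C$ in Lemma 4.2. So we only need to bound $\operatorname{fr}$ for the product of the vectors on each side.

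### 4.2 Main technical theorem

The following statement involves neither a group nor a random input. We identify a bilinear map $M:\mathbb R^p\times\mathbb R^p\to\mathbb R^p$ with a $p\times p^2$ matrix.

**Theorem 4.4 (main technical theorem).** *Fix $B\ge1$ and $\beta,\varepsilon\in(0,1)$. There are $\tau>0$ and a polynomial-time algorithm with the following guarantee. Suppose the input $M$ is a symmetric bilinear map such that, for some $\Lambda\ge1$ and all $x,y$,*
$$\|M(x,y)\|\le B\|x\|\|y\|,\qquad\|M(x,\cdot)\|_F\le\Lambda\|x\|,\qquad\|M\|\le\Lambda.$$
*Then with probability at least $1-1/p$, the output list contains a vector within $\varepsilon$ of every $\theta$ satisfying*

1. *$\|\theta\|\le B$ and $\|M(\theta,\theta)-\theta\|\le\tau$;*
2. *$M(\theta,\cdot)=H+E$ for some $H,E$ with $\|H\|_F\le B$ and $\Lambda\|E\|\le p^{-\beta}$.*

We first prove a rounding lemma for arbitrary tensors.

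**Lemma 4.5.** *Fix $B\ge1$ and $\varepsilon\in(0,1)$. Given $Y\in\mathbb R^d\otimes\mathbb R^d\otimes\mathbb R^p$ with $d\ge p$, one can compute a list in time $d^{O(1)}$ with the following property. With probability at least $1-1/p$, it contains a vector within $\varepsilon$ of $Y(u,v,\cdot)$ for all $u,v$ such that*
$$\|u\|,\ \|v\|,\ \|Y(u,\cdot,\cdot)\|_F,\ \|Y(\cdot,v,\cdot)\|_F\le B.$$

*Proof.* Let $Y_1,\dots,Y_p$ be the $d\times d$ slices of $Y$. Set
$$P=I+\sum_aY_aY_a^\top,\qquad Q=I+\sum_aY_a^\top Y_a,\qquad\tilde Y_a=P^{-1/2}Y_aQ^{-1/2}.$$
Then $\sum_a\tilde Y_a\tilde Y_a^\top\preceq I$ and $\sum_a\tilde Y_a^\top\tilde Y_a\preceq I$. Consider the symmetric convex set
$$\mathcal K=\{(\langle\tilde Y_a,X\rangle)_{a\in[p]}:\|X\|_*\le2B^2\}.$$
It lies in the ball of radius $2B^2$. We have $u^\top Pu=\|u\|^2+\|Y(u,\cdot,\cdot)\|_F^2\le2B^2$, and likewise $v^\top Qv\le2B^2$. So the choice $X=P^{1/2}uv^\top Q^{1/2}$ shows that $Y(u,v,\cdot)\in\mathcal K$.

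For $z\sim\mathcal N(0,I_p)$, the matrix Gaussian series bound [Tro15, Theorem 4.1.1] gives
$$w(\mathcal K):=\mathbb E\sup_{x\in\mathcal K}\langle z,x\rangle=2B^2\,\mathbb E\Big\|\sum_az_a\tilde Y_a\Big\|\le2B^2\sqrt{2\log(2d)}.$$
Let $\Gamma$ be an $m\times p$ matrix with independent $\mathcal N(0,1/m)$ entries. The matrix deviation inequality [Ver18, Theorem 9.1.1] gives
$$\mathbb E\sup_{x\in2\mathcal K}\big|\|\Gamma x\|-\|x\|\big|\le O(w(\mathcal K)/\sqrt m).$$
For a suitable $m=O(B^4\varepsilon^{-2}\log d)$, this supremum is at most $\varepsilon/2$ with probability at least $1/2$.

Enumerate a lattice $\varepsilon/4$-net of the ball of radius $2B^2+1$ in $\mathbb R^m$. It has $O(B^2/\varepsilon)^m=d^{O(1)}$ points. For each net point $y$, output a minimizer $x\in\mathcal K$ of $\|\Gamma x-y\|$, found by semidefinite programming.

On the event above, every $x^*\in\mathcal K$ has a net point within $\varepsilon/4$ of $\Gamma x^*$. The corresponding output satisfies $\|\Gamma(x-x^*)\|\le\varepsilon/2$, and hence $\|x-x^*\|\le\varepsilon$. Repeat with $\lceil\log_2p\rceil$ independent matrices $\Gamma$. $\square$

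*Proof of Theorem 4.4.* Choose a constant $t$ with $2^t\beta\ge1/2$. Form the complete binary tree with $t+1$ levels of copies of $M$, as in Section 3.3. Let $Y$ be the resulting tensor, whose modes are the $2^t$ left leaves, the $2^t$ right leaves and the root. We apply Lemma 4.5 to $Y$, and check its hypotheses for $u=v=\theta^{\otimes2^t}$.

Define $A_0=M(\theta,\cdot)$ and $A_{j+1}=M\cdot(A_j\otimes A_j)$. Since $M$ is symmetric, $Y(u,\cdot,\cdot)$ and $Y(\cdot,v,\cdot)$ both equal $A_t^\top$. For matrices $X,X'$ with $p$ rows,
$$\|M(X\otimes X')\|_F\le B\|X\|_F\|X'\|_F,\qquad\|M(X\otimes X')\|_F\le\Lambda\|X\|_F\|X'\|,$$
$$\|M(X\otimes X')\|\le\Lambda\|X\|\|X'\|.$$
The first inequality follows by summing over pairs of columns. The second follows by summing over the columns of $X$.

Write $A_j=H_j+E_j$, where $E_0=E$ and $E_{j+1}=M(E_j\otimes E_j)$. By induction,
$$\Lambda\|E_j\|\le p^{-\beta2^j},\qquad\|H_{j+1}\|_F\le B\|H_j\|_F^2+2\|H_j\|_F.$$
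Since $E_t$ has $p$ rows, $\|E_t\|_F\le\sqrt p\,\|E_t\|\le1$. Thus $\|A_t\|_F$ and $\|u\|$ are bounded in terms of $B$ and $t$.

Finally, $Y(u,v,\cdot)=z_{t+1}$, where $z_0=\theta$ and $z_{j+1}=M(z_j,z_j)$. The errors $\Delta_j=\|z_j-\theta\|$ satisfy $\Delta_{j+1}\le\tau+B\Delta_j(2B+\Delta_j)$. So $\Delta_{t+1}\le\varepsilon/2$ when $\tau$ is small enough. Lemma 4.5 with accuracy $\varepsilon/2$ finishes the proof. $\square$

It remains to verify the hypotheses for orbit tensors.

### 4.3 Flattening norm

Write $T=T^{\rm w}+T^{\rm lin}$, where $T^{\rm w}=\int{:}a_\omega^{\otimes3}{:}\,d\omega$. By (4), $T^{\rm lin}$ is the sum of the three placements of $p^{-1}I\otimes\bar a$, where $\bar a=\int a_\omega\,d\omega$. Lemma 4.1 gives $\mathbb E\|\bar a\|^2\le r$. So with overwhelming probability,
$$\|T^{\rm lin}\|_{\rm inj}\le\tilde O(\rho),\qquad\|T^{\rm lin}\|_F\le\tilde O(\rho\sqrt p). \tag{5}$$

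**Proposition 4.6.** *With overwhelming probability, $\|T\|_{\rm flat}\le\tilde O(\rho\sqrt p)$ and $\|\int a_\omega a_\omega^\top d\omega\|\le\tilde O(r/p)$.*

*Proof.* The coefficient array of $T^{\rm w}$ is $p^{-3/2}\int R_\omega^{\otimes3}d\omega$. Every flattening has at most one vector on the row side and at most two on the column side. By (3) and Lemma 4.2, its norm is at most $p^{-3/2}\cdot\sqrt r\cdot p=\rho\sqrt p$. Apply Theorem 4.3 and (5).

Similarly, $\int a_\omega a_\omega^\top=(KN/p)I+\int{:}a_\omega a_\omega^\top{:}$. Each flattening of the last term has at most one vector on each side, so its norm is at most $r/p$. $\square$

### 4.4 Signal term

For $h\in G$ define
$$D_h=N\int\kappa(g)\kappa(h^{-1}g)\,g\,dg.$$
At the identity this is $D$. By (2) and Cauchy–Schwarz, $\|D_h\|\le1$.

**Proposition 4.7.** *Fix $k$ and $h$, and let $\theta=\theta^k$. With overwhelming probability:*

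*(a) $T(\theta)=H+E$ with $\|H\|_F\le6$ and $\|E\|\le\tilde O(\rho)$;*

*(b) $\|T(\theta)-N\int\kappa(g)(g\theta)(g\theta)^\top dg\|\le\tilde O(\rho)$;*

*(c) $\|T(\theta,h\theta)-D_h\theta\|\le\tilde O(\rho)$.*

*Proof.* Write $\theta=a_{\omega_0}$, $R_0=R_{\omega_0}$ and $\varphi(\omega)=\kappa(\omega,\omega_0)$. Then $\int\varphi^2\le1$ and $\int|\varphi|\le\sqrt r$. By (4),
$$T^{\rm w}(\theta)=\int{:}\langle\theta,a_\omega\rangle a_\omega a_\omega^\top{:}\,d\omega+H+J+J^\top,$$
where
$$H=\int\varphi\;{:}a_\omega a_\omega^\top{:}\,d\omega,\qquad J=\frac1p\int{:}(R_\omega R_0^\top a_\omega)a_\omega^\top{:}\,d\omega.$$

The quartic term has coefficient array $p^{-2}\int(R_0^\top R_\omega)\otimes R_\omega\otimes R_\omega$. Multiplication by $R_0^\top$ is an isometry, so (3) applies. Each flattening has at most one vector on one side and at most two on the other. Its norm is therefore at most $p^{-2}\sqrt r\,p=\rho$.

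The coefficient array of $J$ is $p^{-2}\int(R_\omega R_0^\top R_\omega)\otimes R_\omega$. By Lemma 4.1, its Frobenius norm is at most $p^{-2}\sqrt{p\cdot pr}=\rho$.

Together with (5), this gives $\|T(\theta)-H\|\le\tilde O(\rho)$. Removing the Wick ordering from $H$ adds $(p^{-1}\int\varphi)I$, whose norm is at most $\rho$. This proves (b).

For (a), we must bound $\|H\|_F$ without logarithmic factors. Let $q=\log^2p$. For a fixed matrix $A$, Gaussian concentration gives
$$(\mathbb E\|A\xi\|^q)^{1/q}\le\|A\|_F+O(\sqrt q)\|A\|. \tag{6}$$
The decoupled version of $H$, viewed as a vector, is $A\xi^{(1)}$ with $A=p^{-1}\int\varphi\,R_\omega\otimes(R_\omega\xi^{(2)})$. The two flattenings of $A$ are
$$A'=\frac1p\int\varphi\,R_\omega\otimes\operatorname{vec}(R_\omega),\qquad A''=\frac1p\int\varphi\,R_\omega\otimes R_\omega.$$
Lemmas 4.1 and 4.2 give $\|A'\|_F\le1$ and $\|A'\|\le p^{-1/2}$. The triangle inequality gives $\|A''\|\le\rho$. Hence $\|A\|$ has $L^q$ norm $\tilde O(\rho)$. By (6), $\|A\|_F=\|A'\xi^{(2)}\|$ has $L^q$ norm at most $1+o(1)$.

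Now apply (6) conditionally on $\xi^{(2)}$, and then Theorem 4.3(a). We get $(\mathbb E\|H\|_F^q)^{1/q}\le2+o(1)$. Markov's inequality proves (a).

For (c), write $h\theta=a_{\omega_1}$ and $R_1=R_{\omega_1}$. By (4),
$$Ha_{\omega_1}=\int\varphi\;{:}\langle a_\omega,a_{\omega_1}\rangle a_\omega{:}\,d\omega+\int\varphi\,\kappa(\omega,\omega_1)a_\omega\,d\omega+\frac1p\int\varphi\,R_\omega R_1^\top a_\omega\,d\omega.$$
The middle term is $D_h\theta$. The coefficient array of the first term has Frobenius norm at most $p^{-1/2}\le\rho$, by Lemma 4.1. That of the last has Frobenius norm at most $p^{-1}\int|\varphi|\le\rho$. Since $\|Ea_{\omega_1}\|\le\tilde O(\rho)$, part (c) follows. $\square$

### 4.5 Injective norm

Let $T'=\int a^{(1)}_\omega\otimes a^{(2)}_\omega\otimes a^{(3)}_\omega\,d\omega$ be the decoupled version of $T^{\rm w}$.

**Proposition 4.8.** *With overwhelming probability, for all $y,z$ of norm at most $1$,*
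$$\int\langle y,a_\omega\rangle^4d\omega\le3,\qquad\|T'(\cdot,y,z)\|^8\le27\sup_\omega\langle y,a^{(2)}_\omega\rangle^2+o(1). \tag{7}$$
*With high probability, $\|T\|_{\rm inj}\le12$.*

*Proof.* **Fourth moments.** Let $e(\omega,\omega')=\langle a_\omega,a_{\omega'}\rangle-\kappa(\omega,\omega')$. This is a quadratic chaos whose coefficient array has Frobenius norm $p^{-1/2}$. Put $\ell=p^{-1/2}\log^3p$. Then $\mathbb E(|e|-\ell)_+\le p^{-\omega(1)}$ uniformly over pairs. So with overwhelming probability,
$$\iint(|e|-\ell)_+\le1/p.$$
We may also assume $\|a_\omega\|\le2$ and $|e|\le5$ everywhere.

Let $f(\omega)=\langle y,a_\omega\rangle$ and $I_j=\int|f|^j$. Below, $f'$ denotes $f(\omega')$. Since $I_6=\langle y^{\otimes3},\int f^3a_\omega^{\otimes3}\rangle$,
$$I_6^2\le\iint(\kappa+e)^3f^3f'^3\le4\iint|\kappa|^3|f|^3|f'|^3+4\ell^3I_3^2+o(1).$$
Because $\int|\kappa(\omega,\omega')|^3d\omega\le1$, the Schur test bounds the first term by $4I_6$. Also $\ell^3I_3^2\le\ell^3rI_6=o(1)I_6$. Hence $I_6\le5$.

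In the same way, $I_4=\langle y,\int f^3a_\omega\rangle$. Lemma 4.1 and $I_3^2\le I_2I_4$ give
$$I_4^2\le\iint(\kappa+e)f^3f'^3\le I_6+\ell I_2I_4+o(1).$$
By Proposition 4.6, $\ell I_2\le\tilde O(p^{-\gamma})$. Using $I_6\le I_4\sup f^2$ for the second bound, we conclude that
$$I_4\le3,\qquad I_4^2\le3\sup f^2+o(1). \tag{8}$$

**The decoupled tensor.** Now let $f(\omega)=\langle y,a^{(2)}_\omega\rangle$ and $\tilde f(\omega)=\langle z,a^{(3)}_\omega\rangle$, and define $e$ using $a^{(1)}$. By Lemma 4.1,
$$\|T'(\cdot,y,z)\|^2\le\int f^2\tilde f^2+\iint e\,ff'\tilde f\tilde f'. \tag{9}$$
In the last term, substitute
$$ff'={:}ff'{:}+\frac{y^\top R_\omega R_{\omega'}^\top y}p,\qquad\tilde f'\tilde f={:}\tilde f'\tilde f{:}+\frac{z^\top R_{\omega'}R_\omega^\top z}p.$$
Each of the four resulting terms is the quadratic form, at $y\otimes z$, of a matrix chaos that does not depend on $y,z$. We assign the occurrences of $y,z$ in $f,\tilde f'$ to the rows, and those in $f',\tilde f$ to the columns.

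Each coefficient array is $p^{-3}$ times an integral over $\Omega^2$. In any flattening, the vectors on each side form a subset of
$$\{R_\omega,\ R_{\omega'},\ Z\},\qquad Z=R_\omega^\top R_{\omega'},$$
and $Z$ occurs on at most one side. The factors $R_\omega R_{\omega'}^\top$ and $R_{\omega'}R_\omega^\top$ always remain matrices.

When either variable is fixed, $Z$ is an isometric image of the matrix $R$ in the other variable. Applying Lemma 4.1 one variable at a time gives the following bounds on $\Omega^2$.

| Number of vectors on a side | 0 | 1 | 2 | 3 |
|---|---|---|---|---|
| Bound on $\operatorname{fr}$ of their product | $r$ | $\sqrt{pr}$ | $p$ | $p^{3/2}$ |

For example,
$$\Big\|\iint\varphi\,R_{\omega'}\otimes Z\Big\|_F^2\le p\int\Big\|\int\varphi Z\,d\omega\Big\|_F^2d\omega'\le p^2\iint\varphi^2.$$
With one vector, Cauchy–Schwarz in the remaining variable costs $\sqrt r$. A third vector costs its norm $\sqrt p$.

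A side without $Z$ therefore contributes at most $r$, and the other side at most $p^{3/2}$. Every flattening has norm at most $rp^{-3/2}=p^{-\gamma}$. So the last term of (9) is $\tilde O(p^{-\gamma})$, uniformly in $y,z$. Cauchy–Schwarz and (8) now give (7).

**The symmetric tensor.** By (7), $\|T'\|_{\rm inj}\le2$ with overwhelming probability. All fixed moments of $\|T'\|_F$ are polynomially bounded, so $\mathbb E\|T'\|_{\rm inj}^q\le2^q+o(1)$ for each fixed $q$. Theorem 4.3(a) gives
$$\limsup_{p\to\infty}\Pr[\|T^{\rm w}\|_{\rm inj}>11]\le(2\cdot3^{3/2}/11)^q.$$
Let $q\to\infty$ and use (5). $\square$

### 4.6 Putting it all together

*Proof of Theorem 3.1.* Apply Theorem 4.4 to $M(x,y)=D^{-1}\mathcal T(x,y)$. By Propositions 4.6 and 4.8, we may take $B=13/\delta$ and $\Lambda=\tilde O(\rho\sqrt p)$.

Take a union bound over $k$ in Proposition 4.7. Part (c) gives $\|M(\theta^k,\theta^k)-\theta^k\|=o(1)$. Part (a) gives $M(\theta^k,\cdot)=H+E$ with $\|H\|_F\le6/\delta$ and
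$$\Lambda\|E\|\le\tilde O(\rho^2\sqrt p)=\tilde O(p^{-\gamma})\le p^{-\gamma/2}.$$
Here the input error has been absorbed into $E$. So every signal satisfies both conditions of Theorem 4.4 with $\beta=\gamma/2$. None of the constants depends on $G$. $\square$

## 5 Proof of unique recovery

Fix a band-limited family. We test each candidate $x$ against the equations $T(x,hx)\approx D_hx$. At distance scale $1/L$ the group looks like $\mathbb R^n$, and these equations become Cauchy's functional equation. This will show that their only nontrivial approximate solutions lie near the true orbits.

### 5.1 Scaling limit

Identify the Lie algebra with $\mathbb R^n$ and put $g_X=\exp(X/L)$. When $|\lambda|\le L$, the Casimir identity shows that $X$ acts on $\lambda$ with norm at most $L|X|$. So on such representations,
$$\|g_X-g_Y\|\le|X-Y|,\qquad\|g_Xg_Y-g_{X+Y}\|=O(1/L)\quad\text{for bounded }X,Y. \tag{10}$$

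Let $W(\eta)=w(|\eta|)$ on the unit ball $\mathbb B\subset\mathbb R^n$, and $W=0$ outside it. Set
$$c=\int W,\qquad d\mu=\frac{W\,d\eta}c,\qquad dm=\frac{c\,dX}{(2\pi)^n},\qquad\check u(X)=\int u(\eta)e^{i\eta\cdot X}d\mu(\eta)\quad(u\in L^2(\mu)).$$
By Plancherel, $\check u\in L^2(m)$, and its Fourier transform with respect to $m$ is $uW$.

Let $\Pi_1,\Pi_2,\Pi_3$ project onto the constituents with $|\lambda|/L$ in $[0,\frac13]$, $(\frac13,\frac23]$ and $(\frac23,1]$ respectively. Let $b_j$ be the indicator of the corresponding shell of $\mathbb B$. Put $\kappa_j(g)=\operatorname{tr}(\Pi_jg)/p$, so that $\kappa=\kappa_1+\kappa_2+\kappa_3$.

**Lemma 5.1.** *As $L\to\infty$:*

*(a) $N=\Theta(L^n)$. On bounded sets of $X$, the measure $N\,dg$ converges to $dm$, and $\kappa_j(g_X)\to\check b_j(X)$ uniformly.*

*(b) $\lim_{R\to\infty}\limsup_L N\int_{G\setminus\{g_X:|X|\le R\}}\kappa_j^2\,dg=0$.*

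*(c) $N\int\kappa_1\kappa_2\kappa_3\,dg\to c_0$ for a constant $c_0>0$.*

*(d) The density of $V$ is eventually at least a constant $\delta>0$.*

*Proof.* The local Weyl law [Hör68], applied to the Laplacian on $G$, states that
$$\sum_{|\lambda|\le L}d_\lambda\chi_\lambda(g_X)=\operatorname{vol}(G)\Big(\frac L{2\pi}\Big)^n\Big(\int_{\mathbb B}e^{i\eta\cdot X}d\eta+o(1)\Big)$$
locally uniformly in $X$. Apply it at cutoffs $tL$, approximate $w$ by step functions, and use Definition 2.2 together with $|\chi_\lambda|\le d_\lambda$. This gives $N\sim c\operatorname{vol}(G)(L/2\pi)^n$ and proves (a).

By Schur orthogonality, $N\int\kappa_j^2=N^{-1}\sum(m_\lambda/s)^2$, summed over the $j$th shell. This tends to $c^{-1}\int b_jW^2=\int\check b_j^2\,dm$. So no mass escapes to infinity, which is (b).

Part (c) follows with $c_0=c^{-2}(b_1W*b_2W*b_3W)(0)$. This is positive because $\frac14+\frac12=\frac34$.

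For (d), take any sequence of irreducibles with $|\lambda|\le L$. By (10), a subsequence of $\chi_\lambda(g_X)/d_\lambda$ converges locally uniformly to a positive definite function. By Bochner's theorem, the limit is the characteristic function of a probability measure $\nu$. Along each unit direction, the functions in the sequence are characteristic functions of measures on $[-1,1]$. Hence $\nu$ is supported on $\mathbb B$. By (a) and (b),
$$\frac{m^{(2)}_\lambda}{spd_\lambda}=N\int\kappa^2\frac{\chi_\lambda}{d_\lambda}\,dg\longrightarrow\frac1c\int W*W\,d\nu\ge\frac1c\min_{\mathbb B}W*W>0.\qquad\square$$

### 5.2 The test

Let $\mathcal O$ be the union of the $K$ orbits. Put $\rho_0=p^{-1/4-\gamma/4}$ and define
$$\Psi_h(x)=\mathcal T(x,hx)-D_hx,\qquad\operatorname{res}(x)=\max_{h\in G}\|\Psi_h(x)\|,\qquad Q(x)=\mathcal T(\Pi_1x,\Pi_2x,\Pi_3x).$$
Since $N\le r$, we have $L\le p^{O(1)}$. All functions of a group element used below are $p^{O(1)}$-Lipschitz. Maxima, integrals and union bounds over $G$ can therefore be taken over nets of polynomial size.

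**Lemma 5.2.** *With high probability, the following hold uniformly over $\theta\in\mathcal O$ and $g\in G$:*
$$\operatorname{res}(\theta)\le\rho_0,\qquad Q(\theta)=c_0+o(1),\qquad\langle\Pi_j\theta,g\theta\rangle=\kappa_j(g)+o(1).$$
*Moreover, Proposition 4.7(b) holds for every $\theta\in\mathcal O$, and points of distinct orbits have inner product $o(1)$.*

*Proof.* The tensor $T$ is invariant, each $\kappa_j$ is a class function, and $g^{-1}D_hg=D_{g^{-1}hg}$. So it suffices to consider $\theta=\theta^k$. The claims about $\operatorname{res}$ and $T(\theta)$ then follow from Proposition 4.7.

Each $\langle\Pi_j\theta^k,a_\omega\rangle$ differs from its mean by a quadratic chaos with $L^q$ norm $O(q/\sqrt p)$. This proves the claims about inner products.

Finally, expand $\int\prod_j\langle\Pi_j\theta^k,a_\omega\rangle\,d\omega$ into means and fluctuations. The means have $L^2(\Omega)$ norm at most $1$. By Minkowski's and Hölder's inequalities, the terms with one, two and three fluctuations are $\tilde O(p^{-1/2})$, $\tilde O(\sqrt r/p)$ and $\tilde O(r/p^{3/2})$ with overwhelming probability. The remaining term tends to $c_0$. $\square$

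The three projections of $\xi$ under $\Pi_1,\Pi_2,\Pi_3$, applied blockwise, are independent. We may therefore choose the independent copies defining $T'$ so that $\Pi_ja^{(j)}_\omega=\Pi_ja_\omega$. With this coupling, for bounded $x$,
$$Q(x)=T'(\Pi_1x,\Pi_2x,\Pi_3x)+o(1). \tag{11}$$
From now on we work on the events of Proposition 4.8 and Lemma 5.2, with their $o(1)$ terms fixed as deterministic sequences.

### 5.3 Rigidity

**Proposition 5.3.** *There are constants $\tau,C>0$ such that the following holds for large $L$. If $\|x\|\le1+\tau$, $Q(x)\ge c_0/2$ and $\operatorname{res}(x)\le\tau$, then*
$$\operatorname{dist}(x,\mathcal O)\le C(\operatorname{res}(x)+\rho_0).$$

*Proof.* Otherwise there is a sequence of instances and vectors, with $L\to\infty$, such that
$$\limsup\|x\|\le1,\qquad Q(x)\ge\frac{c_0}2,\qquad\operatorname{res}(x)\to0,\qquad\frac{\operatorname{res}(x)+\rho_0}{\operatorname{dist}(x,\mathcal O)}\to0. \tag{12}$$
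We pass to subsequences without comment.

**Step 1: limits.** Fix a sequence of base points $\theta\in\mathcal O$ and a bounded sequence of vectors $y$. By (10), the functions $\langle y,g_X\theta\rangle$ converge locally uniformly to some $F(X)$. By Lemmas 5.1 and 5.2, for finitely many complex coefficients $\alpha_l$,
$$\Big|\sum_l\alpha_lF(X_l)\Big|^2\le\limsup\|y\|^2\int\Big|\sum_l\alpha_le^{i\eta\cdot X_l}\Big|^2d\mu.$$
By the Riesz representation theorem, $F=\check u$ for some $u\in L^2(\mu)$. Call $u$ the *symbol* of $y$. Since $F$ is real, $u(-\eta)=\overline{u(\eta)}$. The symbol of $\theta$ is $1$.

If $y,y'$ have symbols $u,u'$, then
$$\begin{aligned}\mathcal T(y,g_Xy',g_Y\theta)&\to\int\check1(Z)\,\check u(Z+Y)\,\check u'(Z+Y-X)\,dm(Z)\\&=\iint u(\eta)u'(\zeta)\,W(\eta+\zeta)\,e^{i(\eta+\zeta)\cdot Y-i\zeta\cdot X}d\mu(\eta)\,d\mu(\zeta),\end{aligned}\tag{13}$$
$$\begin{aligned}\langle D_{g_X}y,g_Y\theta\rangle&\to\int\check1(Z)\,\check1(Z-X)\,\check u(Y-Z)\,dm(Z)\\&=\iint u(\eta+\zeta)\,W(\eta+\zeta)\,e^{i(\eta+\zeta)\cdot Y-i\zeta\cdot X}d\mu(\eta)\,d\mu(\zeta).\end{aligned}\tag{14}$$
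For (13), first apply Proposition 4.7(b) at the orbit point $g_Y\theta$. In both formulas, the integral over $\{g_Z:|Z|\le R\}$ then converges by (10) and Lemma 5.1(a). The remainder vanishes as $R\to\infty$ by Lemma 5.1(b) and Hölder's inequality, using the fourth-moment bound (7) in (13) and the bound (2) in (14). The equalities are Plancherel's formula.

**Step 2: $x$ approaches an orbit.** By (7), (11) and $Q(x)\ge c_0/2$, we can choose the base points so that $|\langle x,\Pi_2\theta\rangle|$ is bounded below. Let $u$ be the symbol of $x$.

We claim that $u\ne0$. Approximate $b_2$ in $L^2(\mu)$ by a trigonometric polynomial $\sum_l\alpha_le^{i\eta\cdot X_l}$. By Lemmas 5.1 and 5.2, $\|\Pi_2\theta-\sum_l\alpha_lg_{X_l}\theta\|$ tends to the error of this approximation. So $u=0$ would force $\langle x,\Pi_2\theta\rangle\to0$.

Since $\operatorname{res}(x)\to0$, the limits (13) and (14) with $y=y'=x$ agree for all $X,Y$. Uniqueness of Fourier transforms gives
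$$u(\eta+\zeta)=u(\eta)u(\zeta)\qquad\text{for almost all }\eta,\zeta\text{ with }\eta,\zeta,\eta+\zeta\in\mathbb B. \tag{15}$$

The set $A=\{u\ne0\}$ is symmetric and has positive measure. So $1_A*1_A$ is positive near $0$, and (15) shows that $u\ne0$ almost everywhere near $0$. We can therefore find a smooth $\phi$, supported in a ball of arbitrarily small radius $t$, with $\int\phi u=1$. By (15),
$$u(\eta)=\int u(\eta+\zeta)\phi(\zeta)\,d\zeta\qquad\text{for almost all }|\eta|<1-t.$$
Thus $u$ has a smooth version on the open ball. It satisfies $u(0)=1$ and $\nabla u=u\,\nabla u(0)$.

Conjugate symmetry now gives $u(\eta)=e^{-i\eta\cdot X_0}$ with $X_0$ real. Hence $\langle x,g_{X_0}\theta\rangle\to\check u(X_0)=1$, and $\operatorname{dist}(x,\mathcal O)\to0$.

**Step 3: linearization.** Now take $\theta$ to be the nearest point of $\mathcal O$ to $x$. Write $x=\theta+\Delta v$ with $\|v\|=1$. Then
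$$\Psi_h(x)-\Psi_h(\theta)=\Delta\big(\mathcal T(v,h\theta)+\mathcal T(\theta,hv)-D_hv\big)+O(\Delta^2).$$
By (12) and Step 2,
$$\max_h\|\mathcal T(v,h\theta)+\mathcal T(\theta,hv)-D_hv\|\to0. \tag{16}$$

Let $u$ be the symbol of $v$. Equations (13), (14) and (16) give $u(\eta+\zeta)=u(\eta)+u(\zeta)$ almost everywhere on the set in (15). Averaging over $\zeta$ against a smooth bump shows that $u$ is smooth. It is therefore linear: $u(\eta)=i\eta\cdot X_0$ with $X_0$ real.

Since $\theta$ is the nearest point, $v$ is orthogonal to the tangent space of the orbit. Hence $|\langle v,g_X\theta\rangle-\langle v,\theta\rangle|\le|X|^2$, and so $\nabla\check u(0)=0$. But $X_0\cdot\nabla\check u(0)=-\int(\eta\cdot X_0)^2d\mu$. Thus $u=0$, and (13) gives $\mathcal T(v,v,\theta)\to0$.

On the other hand, (16) at the identity element gives
$$2\mathcal T(v,v,\theta)=v^\top Dv+o(1)\ge\delta-o(1).$$
This is a contradiction. $\square$

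### 5.4 Putting it all together

*Proof of Theorem 3.2.* Since $\|\mathcal T\|_{\rm inj}\le13$ and $\|D_h\|\le1$, both $Q$ and $\operatorname{res}$ are $O(1)$-Lipschitz on the ball of radius $2$. Choose a constant $\Delta_0\le1/10$ such that $26C\Delta_0\le1/4$ and every point within $2\Delta_0$ of $\mathcal O$ satisfies the hypotheses of Proposition 5.3.

By Lemma 5.1(d), we may run the algorithm of Theorem 3.1 with a small constant $\varepsilon$. Keep the candidates satisfying
$$\|x\|\le1+\tau,\qquad Q(x)\ge c_0/2,\qquad\operatorname{res}(x)\le\min\{\tau,\Delta_0/(2C)\}.$$
If $\varepsilon$ is small enough, a candidate near each $\theta^k$ survives. By Proposition 5.3, every survivor is within $\Delta_0$ of $\mathcal O$.

Next we refine each survivor. Given $x$ with $\operatorname{dist}(x,\mathcal O)\le\Delta\le\Delta_0$, solve the convex program
$$\min_{\|v\|\le\Delta}\ \max_h\|\Psi_h(x)+\Psi_h'(x)v\|.$$
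The linearization error is $\|\mathcal T(v,hv)\|\le13\Delta^2$, and the step to the nearest orbit point is feasible. So the minimizer satisfies $\operatorname{res}(x+v)\le\rho_0+26\Delta^2$. Proposition 5.3 gives
$$\operatorname{dist}(x+v,\mathcal O)\le C(2\rho_0+26\Delta^2)\le\Delta/2$$
whenever $\Delta\ge8C\rho_0$. After $O(\log p)$ rounds, the distance is at most $p^{-1/4}$.

Distinct orbits are at distance $\sqrt2-o(1)$, so each candidate stays near its original orbit. Group the candidates according to whether $\min_g\|x-gx'\|<1/2$, and output one from each group. $\square$

*Proof of Corollary 3.3.* Since $K\ge1$, we have $S\to\infty$. Fix $\alpha=\min\{\varepsilon/2,1/2\}$. Restrict the input to the subrepresentation $V'$ that keeps
$$m_\ell=\min\Big\{S,\Big\lfloor\frac{S(2\ell+1)}{2\alpha L}\Big\rfloor\Big\}$$
copies of the harmonics of degree $\ell$. Normalize the metric so that degree $\ell$ has Laplace eigenvalue $\ell(\ell+1)$. Then $V'$ is a band-limited family with cutoff $L+\frac12$, with $s\sim S/(2\alpha L)$ and $w(t)=\min\{1,\alpha/t\}$.

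Its dimension is $p'\ge(1-\alpha^2-o(1))p$, and $K\le s\,p'^{\,1/2-\gamma/2}$ for large $L$. Rescale the signals to have variance $1/p'$, apply Theorem 3.2, and undo the rescaling. Set the discarded coordinates to zero. With high probability those coordinates of every $\theta^k$ have norm at most $\alpha+o(1)$, so the total error is at most $\varepsilon$. $\square$
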